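\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Indefinite Kac-Moody algebras at roots of unity]{Finite-dimensional representations of indefinite Kac-Moody algebras at roots of unity and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

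\begin{document}

\begin{abstract}
We classify the finite-dimensional representations of the De Concini-Kac quantum group $\U_\epsilon$ of a symmetrizable Kac-Moody algebra of indefinite type at a root of unity $\epsilon$: they are all direct sums of one-dimensional representations. The order of $\epsilon$ may be odd or even, and is only subject to a lower bound in terms of the Cartan matrix. We also prove that the corresponding Kac-Moody algebra over a field of characteristic $p$ has no non-zero finite-dimensional representation when $p$ exceeds the absolute values of the off-diagonal Cartan integers. Neither bound can be relaxed by one. With larger explicit bounds, both results hold for the algebras defined by the Serre relations. As an application, we show that the finite-dimensional representations which quantum toroidal algebras acquire at roots of unity have no analogue for quantum affinizations of indefinite type.
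\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A=(a_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix, with derived Kac-Moody algebra $\g$ and quantum group $\U_q$. In characteristic zero and for generic $q$, a finite-dimensional representation is integrable and its weights are permuted by the Weyl group. It follows that non-trivial ones exist only when $A$ is of finite or affine type. This argument is not available at a root of unity $\epsilon$ or in characteristic $p$. There the weights are only defined modulo an integer, and the Chevalley generators may act by invertible operators.

The finite-dimensional representations of the non-restricted specialization $\U_\epsilon$ have been studied by De Concini, Kac and Procesi \cite{DK,DKP} in finite type, and by Beck and Kac \cite{BK} in untwisted affine type (see \cite{CP} for the restricted specialization and \cite{LTV,SZ} for recent developments). In both cases there are large continuous families of them. Specialization can also turn infinite-dimensional representations into finite-dimensional ones. In this way Hernandez \cite{H} obtained finite-dimensional representations of a quantum toroidal algebra at roots of unity. For the third class of Kac-Moody algebras, those of indefinite type, it was not known, as far as we are aware, whether $\U_\epsilon$ has even one irreducible representation of finite dimension greater than one.

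The same question arises for Lie algebras in characteristic $p$. The classification of Weisfeiler and Kac \cite{WK} concerns contragredient algebras, that is, quotients graded by the root lattice. It does not cover quotients such as those obtained by evaluating a loop algebra. For groups the answer is due to Caprace and R\'emy \cite{CR}: a Kac-Moody group over a finite field whose Weyl group is irreducible, infinite and non-affine has only abelian finite quotients. Their hypothesis excludes rank two (see \cite{MoR}).

We answer both questions. Let $A$ be of indefinite type, let $M$ be the maximum of the $|a_{ij}|$ for $i\ne j$, and let $\ell_i$ be the order of $\epsilon^{2d_i}$, where the $d_i$ symmetrize $A$. If $\ell_i>M$ for all $i$, then all the generators $E_i,F_i$ act by zero on every finite-dimensional $\U_\epsilon$-module (Theorem \ref{thmq}). If $p>M$, every finite-dimensional representation of the Kac-Moody algebra in characteristic $p$ is zero (Theorem \ref{thmp}). For $E_{10}$, for instance, this covers every root of unity $\epsilon\neq\pm1$ and every prime $p$. If $\ell_i\geq (M+1)^2$, respectively $p\geq(M+1)^2$, the same holds for the algebras presented by the Serre relations, which may be larger. We deduce a statement for quantum affinizations (Corollary \ref{coraff}).

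Both proofs use the fact that a finite-dimensional representation is periodic under the Weyl group. In characteristic $p$ we reduce to a finite field. A power of each lift of a Weyl group element then fixes the representation, so a bracket of two root vectors can be computed after moving them far apart, where it vanishes. This mechanism is the one used for groups in \cite{CR}. In rank two we apply it to the root vector $[e_i,e_j]$, which is in general imaginary.

At a root of unity a further step is needed. The powers $E_i^{\ell_i}$ and $F_i^{\ell_i}$ are central up to signs, so they give derivations of the kind introduced by Hayashi \cite{Ha}. In finite type these generate the quantum coadjoint action of \cite{DK,DKP}, along whose orbits the representation theory is constant (see also \cite{BG}). We show that in any type they satisfy the Chevalley relations of a second Cartan matrix, modulo inner derivations. They therefore act on the traces of the representations of a given dimension. A finitely generated Lie algebra of vector fields on a variety has polynomial growth, whereas an indefinite Kac-Moody algebra does not \cite{K68}. So the action is trivial, and this forces the $E_i$ and the $F_i$ to generate nilpotent algebras of operators. The periodicity of the weights modulo the order of $\epsilon$ finishes the proof.

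Section 2 contains the definitions and the known results that we use. In Section 3 we treat positive characteristic (Theorem \ref{thmp}). In Section 4 we construct the derivations and prove the nilpotency statement (Theorem \ref{thmnil}). In Section 5 we obtain the classification at roots of unity (Theorem \ref{thmq}). Section 6 gives applications and the cases that remain open.

\section{Background}

\subsection{Cartan matrix}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix, with $I$ finite and $|I|\geq2$. We assume that $d_ia_{ij}=d_ja_{ji}$ for relatively prime positive integers $d_i$. Two indices $i\neq j$ are \emph{adjacent} if $a_{ij}\neq0$. We set
$$M=\max_{i\neq j}|a_{ij}|.$$
The root lattice $Q=\bigoplus_i\ZZ\alpha_i$ has the positive cone $Q^+$, the height function $\hgt$ and the symmetric form $(\alpha_i,\alpha_j)=d_ia_{ij}$. The Weyl group $W$ is generated by the reflections $s_i=s_{\alpha_i}$. The real roots are the $W$-conjugates of the $\alpha_i$, and they lie in $Q^+\cup-Q^+$.

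The matrix $A$ is of \emph{indefinite type} if and only if the form is not positive semidefinite. In that case \cite[Theorem 4.3]{K}
\begin{equation}\label{ind}
\beta\in Q^+\ \text{ and }\ (\beta,\alpha_i)\geq0\ \text{ for all } i\in I\quad\Longrightarrow\quad\beta=0 .
\end{equation}

\begin{lem}\label{orbit}
If $A$ is of indefinite type, every orbit $W\alpha_i$ is infinite.
\end{lem}

\begin{proof}
An element of maximal height in a finite orbit would contradict (\ref{ind}).
\end{proof}

\subsection{Kac-Moody algebras}

The Chevalley relations for $A$ are
\begin{equation}\label{chev}
[h_i,h_j]=0,\quad[h_i,e_j]=a_{ij}e_j,\quad[h_i,f_j]=-a_{ij}f_j,\quad[e_i,f_j]=\delta_{ij}h_i .
\end{equation}
Let $\tilde\g(A)=\tilde\n_-\oplus\mathfrak h\oplus\tilde\n_+$ be the auxiliary complex Lie algebra of \cite[\S1.2]{K}, in which $\tilde\n_+$ is free on the $e_i$. The Kac-Moody algebra $\g(A)=\n_-\oplus\mathfrak h\oplus\n_+$ is its quotient by the largest ideal meeting $\mathfrak h$ trivially.

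\begin{prop}\cite{K}\label{free}
If $A$ is of indefinite type, $\n_+$ contains a free Lie algebra on two generators.
\end{prop}

\noindent Indeed there is a positive root $\alpha$ with $(\alpha,\alpha)<0$, all its positive multiples are roots, and $\bigoplus_{r\geq1}\g(A)_{r\alpha}$ is a free Lie algebra \cite[Theorem 5.6, Proposition 5.5, Corollary 11.12]{K}.

Let $\g_\ZZ\subset\g(A)$ be the Lie subring generated by the $e_i,f_i$. For a field $k$ we set $\g_k=k\otimes\g_\ZZ$. We denote by $\g_k^S$ the Lie algebra over $k$ with generators $e_i,f_i,h_i$, relations (\ref{chev}) and the Serre relations
$$(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0\qquad(i\neq j).$$
Both are $Q$-graded, and $\g_k$ is a quotient of $\g_k^S$.

\subsection{Quantum Kac-Moody algebras at roots of unity}

Fix a root of unity $\epsilon\in\CC^*$. Set $q_i=q^{d_i}$ and $\epsilon_i=\epsilon^{d_i}$, and let $\ell_i$ be the order of $\epsilon_i^2$. We always assume $\ell_i\geq2$. Let $\A\subset\CC(q)$ be the ring of functions regular at $\epsilon$. Its maximal ideal is generated by $t=q/\epsilon-1$.

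Let $\tilde\U$ be the $\A$-algebra with generators $E_i,F_i,K_i^{\pm1}$ and relations $K_iK_j=K_jK_i$,
$$K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\quad K_iF_jK_i^{-1}=q^{-(\alpha_i,\alpha_j)}F_j,\quad[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
It is $Q$-graded, with $\deg E_i=-\deg F_i=\alpha_i$ and $\deg K_i=0$. For $\beta=\sum m_i\alpha_i$ we write $K_\beta=\prod K_i^{m_i}$. For $i\neq j$ set
$$S_{ij}^+=\sum_{r=0}^{1-a_{ij}}(-1)^r\begin{bmatrix}1-a_{ij}\\r\end{bmatrix}_{q_i}E_i^{1-a_{ij}-r}E_jE_i^r,$$
and define $S_{ij}^-$ by the same formula with $F$ in place of $E$.

\begin{defi}
Let $\U_q$ be the quotient of $\CC(q)\otimes_\A\tilde\U$ by all the $S_{ij}^\pm$, and let $\U_\A$ be the image of $\tilde\U$ in $\U_q$. The De Concini-Kac specialization is $\U_\epsilon=\U_\A/t\U_\A$. We denote by $\U_\epsilon^S$ the quotient of $\tilde\U/t\tilde\U$ by all the $S_{ij}^\pm$.
\end{defi}

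\noindent Thus $\U_\epsilon^S$ is given by the usual presentation with $q$ replaced by $\epsilon$, and $\U_\epsilon$ is a quotient of it. We use the following standard facts (see \cite[Chapters 3, 33, 37]{L} and \cite[Chapter 4]{J}).

\begin{enumerate}
\item[(F1)] Multiplication gives an isomorphism $\tilde\U\simeq\tilde\U^-\otimes\tilde\U^0\otimes\tilde\U^+$, where $\tilde\U^-$ and $\tilde\U^+$ are the free algebras on the $F_i$ and on the $E_i$, and $\tilde\U^0=\A[K_i^{\pm1}]$. The algebra $\U_q$ also has a triangular decomposition. In $\tilde\U$ the $S_{ij}^+$ commute with all the $F_k$, and the $S_{ij}^-$ commute with all the $E_k$.
\item[(F2)] Set $[K_i;s]=(q_i^sK_i-q_i^{-s}K_i^{-1})/(q_i-q_i^{-1})$. Then in $\tilde\U$
$$E_i^aF_i^b=\sum_{r=0}^{\min(a,b)}\begin{bmatrix}a\\r\end{bmatrix}_{q_i}\begin{bmatrix}b\\r\end{bmatrix}_{q_i}[r]_{q_i}!\;F_i^{b-r}\Big(\prod_{s=0}^{r-1}[K_i;2r-a-b-s]\Big)E_i^{a-r}.$$
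\item[(F3)] Lusztig's automorphisms $T_i$ of $\U_q$ send $K_\beta$ to $K_{s_i\beta}$, and elements of degree $\beta$ to elements of degree $s_i\beta$. The only denominators in the formulas for $T_i^{\pm1}$ on the generators are $[r]_{q_i}!$ with $r\leq M$. So if $\ell_i>M$, then $T_i$ induces an automorphism of $\U_\epsilon$.
\end{enumerate}

\section{Study of the Lie algebras $\g_k$ and $\g_k^S$ in positive characteristic}

This section is devoted to the following result.

\begin{thm}\label{thmp}
Assume that $A$ is of indefinite type and that $k$ has characteristic $p>M$. Then every finite-dimensional representation of $\g_k$ is zero. If $p\geq(M+1)^2$, the same holds for $\g_k^S$.
\end{thm}

We first lift the Weyl group to these algebras. We then show that representations over a finite field are periodic, and finally we find Weyl group elements to which this can be applied.

\subsection{Weyl group automorphisms}

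\begin{defi}
A Lie algebra $L$ over $\FF_p$ is $W$-symmetric if it is $Q$-graded, if it is generated by elements $e_i,f_i,h_i$ of degrees $\alpha_i,-\alpha_i,0$ satisfying (\ref{chev}), and if it has automorphisms $n_i$ with $n_i(L_\beta)=L_{s_i\beta}$ for all $\beta\in Q$.
\end{defi}

\begin{lem}\label{wsym}
The algebra $\g_{\FF_p}$ is $W$-symmetric if $p>M$. The algebra $\g^S_{\FF_p}$ is $W$-symmetric if $p\geq(M+1)^2$.
\end{lem}

\begin{proof}
In $\g(A)$ consider $n_i=\exp(\ad f_i)\exp(-\ad e_i)\exp(\ad f_i)$. For $j\neq i$ and $m=|a_{ij}|$, the automorphisms $n_i^{\pm1}$ act by
\begin{equation}\label{ni}
e_i\mapsto-f_i,\quad f_i\mapsto-e_i,\quad e_j\mapsto\pm\frac{(\ad e_i)^me_j}{m!},\quad f_j\mapsto\pm\frac{(\ad f_i)^mf_j}{m!}.
\end{equation}
If $p>M$ they preserve $\ZZ_{(p)}\otimes\g_\ZZ$, which proves the first assertion.

Now let $L=\g_{\FF_p}^S$ with $p\geq(M+1)^2$, so that $p>(M+1)^2$. Fix $i$ and put $D=\ad e_i$. Give the generators the weights
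$$\nu(e_i)=0,\quad\nu(f_i)=2,\quad\nu(h_k)=1,\quad\nu(e_j)=|a_{ij}|,\quad\nu(f_j)=0\qquad(j\neq i,\ k\in I),$$
and extend $\nu$ additively to Lie monomials. By the Leibniz rule, $D^ry=0$ for any monomial $y$ and $r>\nu(y)$. Put $\Phi=\sum_{r<p}D^r/r!$. If $\nu(y)<p$, the Leibniz rule also shows that replacing each generator $x$ by $\Phi(x)$ in $y$ gives $\Phi(y)$. The monomials in the defining relations have weight at most $\max(M(M+2),2M+2)<p$. Hence there is an endomorphism $\exp(\ad e_i)$ of $L$ which agrees with $\Phi$ on all monomials of weight less than $p$. We define $\exp(-\ad e_i)$ and $\exp(\pm\ad f_i)$ in the same way.

Consider the monomials $e_i$, $f_i$, $h_i$, $(\ad e_i)^re_j$ and $(\ad f_i)^rf_j$, for $j\ne i$ and $r\leq|a_{ij}|$. They have weight less than $p$ for both $\ad e_i$ and $\ad f_i$. These two operators preserve their span and act on them by the same integral formulas as in $\g(A)$. So any composite of our four endomorphisms acts on the generators as it does in characteristic zero. In particular they are automorphisms, and $n_i^{\pm1}$ is given by (\ref{ni}).
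\end{proof}

\begin{lem}\label{norm}
If $L$ is $W$-symmetric and $L_\beta\neq0$, then $(\beta,\beta)\leq2\max_id_i$.
\end{lem}

\begin{proof}
By (\ref{chev}), $L$ is the sum of the span of the $h_i$ and of the two subalgebras generated by the $e_i$ and by the $f_i$. So the set of degrees of $L$ is contained in $Q^+\cup-Q^+$, and its only non-zero elements proportional to $\alpha_i$ are $\pm\alpha_i$. This set is $W$-invariant.

Suppose that $(\beta,\beta)>0$ and $\beta\in Q^+$ (the case $\beta\in-Q^+$ is symmetric). We may assume that $\beta$ has minimal height in $W\beta\cap Q^+$. There is $i$ with $(\beta,\alpha_i)>0$. Then $s_i\beta$ has smaller height, so it lies in $-Q^+$. Hence $\beta$ is a multiple of $\alpha_i$, and $\beta=\alpha_i$.
\end{proof}

\subsection{Periodicity of representations}

\begin{lem}\label{period}
Let $L$ be $W$-symmetric and let $\rho:L\to\mathfrak{gl}_N(\FF)$ be a representation over a finite field $\FF\supset\FF_p$. Let $x\in L_\beta$ and $y\in L_\gamma$. Assume that there are $w,w'\in W$ such that $(w^r\beta,w'^{\,r}\gamma)\to+\infty$ when $r\to+\infty$. Then $\rho([x,y])=0$.
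\end{lem}

\begin{proof}
Let $n,n'$ be products of the $n_i$ which lift $w,w'$. As $L$ is finitely generated, it has finitely many homomorphisms to $\mathfrak{gl}_N(\FF)$. So there are arbitrarily large $r$ with $\rho\circ n^r=\rho=\rho\circ n'^{\,r}$, and for these
$$\rho([x,y])=\rho([n^rx,n'^{\,r}y]).$$
The last bracket has degree $w^r\beta+w'^{\,r}\gamma$, whose squared length tends to $+\infty$. By Lemma \ref{norm} the bracket vanishes for large $r$.
\end{proof}

\subsection{Hyperbolic elements of the Weyl group}

Let $\alpha,\beta$ be real roots such that $(\alpha,\beta)^2>(\alpha,\alpha)(\beta,\beta)$. They span a real plane of signature $(1,1)$, on which $w=s_\alpha s_\beta$ has determinant $1$ and trace greater than $2$. Hence
\begin{equation}\label{hyp}
\alpha=u^++u^-,\qquad wu^\pm=\lambda^{\pm1}u^\pm,\qquad\lambda>1 .
\end{equation}
The vectors $u^\pm$ are isotropic and $2(u^+,u^-)=(\alpha,\alpha)>0$, so they span the plane. Replacing $w$ by $w^{-1}$ exchanges $u^+$ and $u^-$.

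\begin{prop}\label{geom}
If $A$ is of indefinite type, there are adjacent $i,j$ and elements $w,w'\in W$ such that one of the sequences
$$(w^r(-\alpha_i),\,\alpha_i+\alpha_j),\qquad(w^r\alpha_i,\,w'^{\,r}\alpha_j)$$
tends to $+\infty$.
\end{prop}

\begin{proof}
Suppose first that $a_{ij}a_{ji}>4$ for some $i\neq j$. We may assume $|a_{ij}|\geq3$, so that $(-\alpha_i,\alpha_i+\alpha_j)=d_i(|a_{ij}|-2)>0$. Apply (\ref{hyp}) to $\alpha=-\alpha_i$ and $\beta=\alpha_j$. After inverting $w$ if necessary, we have $(u^+,\alpha_i+\alpha_j)>0$. Then the first sequence tends to $+\infty$.

Suppose now that $a_{ij}a_{ji}\leq4$ for all $i\neq j$. Let $J\subset I$ be minimal such that the form on $\RR^J=\bigoplus_{j\in J}\RR\alpha_j$ is not positive semidefinite. The submatrix $A_J$ is indecomposable and of indefinite type. The form is positive semidefinite on each coordinate hyperplane of $\RR^J$. It is non-degenerate, since a non-zero vector of its radical would span a complement to one of these hyperplanes. So it has signature $(|J|-1,1)$. Its non-zero isotropic vectors therefore form two half-cones $C$ and $-C$. For $u,v\in C$ we have $(u,v)\leq0$, with equality only if $u$ and $v$ are proportional.

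Choose adjacent $i,j\in J$. By Lemma \ref{orbit} the orbit $W_J\alpha_i$ is infinite. By non-degeneracy, the integers $(v\alpha_i,\alpha_k)=(\alpha_i,v^{-1}\alpha_k)$, for $v\in W_J$ and $k\in J$, are unbounded. So (\ref{hyp}) applies to $\alpha=\alpha_i$ and some real root $\beta\in\RR^J$. This gives $w\in W$ and $\alpha_i=u_i^++u_i^-$. In the same way we get $w'\in W$ and $\alpha_j=u_j^++u_j^-$.

As $(u_i^+,u_i^-)>0$, the vectors $u_i^\pm$ lie in opposite half-cones, and so do the $u_j^\pm$. Inverting $w$ or $w'$, we arrange that $u_i^+\in C$ and $u_j^+\in-C$. Then $(u_i^+,u_j^+)\geq0$ and $(u_i^-,u_j^-)\geq0$. If both numbers were zero, the two planes of signature $(1,1)$ would coincide and would be spanned by $\alpha_i$ and $\alpha_j$. This contradicts $a_{ij}a_{ji}\leq4$. After inverting both $w$ and $w'$ if necessary, we have $(u_i^+,u_j^+)>0$. This is the coefficient of the dominant exponential in the second sequence, which thus tends to $+\infty$.
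\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
Let $L=\g_{\FF_p}$ or $L=\g_{\FF_p}^S$, and suppose that $\rho:L\to\mathfrak{gl}_N(k)$ is not zero. Consider the subring of $k$ generated by the entries of the $\rho(e_i)$ and $\rho(f_i)$ and by the inverse of one non-zero entry. Its quotient by a maximal ideal is a finite field. So we may assume that $k$ is finite.

By Lemmas \ref{wsym} and \ref{period} and Proposition \ref{geom}, there are adjacent $i,j$ such that $\rho$ kills $[f_i,[e_i,e_j]]$ or $[e_i,e_j]$. In both cases it kills $[f_i,[e_i,e_j]]=-a_{ij}e_j$. As $0<|a_{ij}|<p$, we get $\rho(e_j)=0$, and so $\rho(h_j)=0$. Then (\ref{chev}) gives $\rho(e_m)=\rho(f_m)=0$ for every $m$ adjacent to $j$. The Dynkin diagram being connected, repeating this gives $\rho=0$, a contradiction.
\end{proof}

\section{Derivations and traces at roots of unity}

In this section we assume that $\ell_i>M$ for all $i$. The letter $\U$ denotes either $\U_\epsilon$ or $\U_\epsilon^S$, and in the second case we assume that $\ell_i\geq(M+1)^2$ for all $i$. We prove the following.

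\begin{thm}\label{thmnil}
Assume that $A$ is of indefinite type, and let $V$ be a finite-dimensional $\U$-module. There is $N$ such that all the products $E_{i_1}\cdots E_{i_N}$ and $F_{i_1}\cdots F_{i_N}$ act by zero on $V$.
\end{thm}

In the first part we enlarge $\U$ so as to obtain central elements for roots of unity of any parity. In the second part we compute the commutators of the associated derivations. In the third part we let them act on traces.

\subsection{Central elements}

The derivations are obtained by dividing by $t$, so we need algebras without $\A$-torsion. For $i,j\in I$, possibly equal, let $P_{ij}$ be the quotient of $\tilde\U$ by the $S_{ik}^+$ ($k\neq i$) and the $S_{jk}^-$ ($k\neq j$).

\begin{lem}\label{flat}
The algebra $P_{ij}$ is a free $\A$-module. So are the quotients of $\tilde\U$ by only one of these two families of relations.
\end{lem}

\begin{proof}
By (F1), $P_{ij}\simeq\tilde\U^-/(S_{jk}^-)_k\otimes\tilde\U^0\otimes\tilde\U^+/(S_{ik}^+)_k$. Order the words by length and then lexicographically, with $E_i$ as the largest letter. The leading words $E_i^{1-a_{ik}}E_k$ of the $S_{ik}^+$ have coefficient $1$, and there is no overlap or inclusion among them. So the third factor is free by the diamond lemma \cite{B}. The first factor and the other quotients are treated in the same way.
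\end{proof}

Fix $i,j\in I$. We set $P=\U_\A$ if $\U=\U_\epsilon$, and $P=P_{ij}$ if $\U=\U_\epsilon^S$. In both cases $P$ is torsion-free and $\U$ is a quotient of $P/tP$.

For $u\in P$ of degree $\beta$, put $\ad_i(u)=E_iu-q^{(\alpha_i,\beta)}uE_i$. If $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $E_i$, then
\begin{equation}\label{adn}
\ad_i^r(u)=\prod_{s=0}^{r-1}\big(\mathsf L-q^{(\alpha_i,\beta)}q_i^{2s}\,\mathsf R\big)\,u .
\end{equation}
In particular $\ad_i^{1-a_{ik}}(E_k)=S_{ik}^+=0$ for $k\neq i$. For $r=\ell_i$ the product in (\ref{adn}) is congruent to $\mathsf L^{\ell_i}-\epsilon^{\ell_i(\alpha_i,\beta)}\mathsf R^{\ell_i}$ modulo $t$. Therefore
\begin{equation}\label{key}
\ad_i^{\ell_i}(u)=0\quad\Longrightarrow\quad E_i^{\ell_i}u-\epsilon^{\ell_i(\alpha_i,\beta)}uE_i^{\ell_i}\in t\sum_{a,b\geq0}\A\,E_i^auE_i^b .
\end{equation}

For $k,m\in I$ set
$$\sigma_{km}=\epsilon^{\ell_k(\alpha_k,\alpha_m)}=(\epsilon_k^{\ell_k})^{a_{km}}\in\{\pm1\},\qquad c_{km}=\sigma_{km}^{\ell_m}.$$
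We have $c_{km}=c_{mk}$ and $\sigma_{kk}=c_{kk}=1$. Let $\hat P$ be obtained from $P$ by adjoining elements $\xi_k,\eta_k$ of degree $0$, with relations
$$\xi_k^2=\eta_k^2=1,\quad\xi_k\xi_m=c_{km}\xi_m\xi_k,\quad\eta_k\eta_m=c_{km}\eta_m\eta_k,\quad\xi_k\eta_m=\eta_m\xi_k,$$
and such that conjugation by $\xi_k$ and by $\eta_k$ acts on $P$ as follows:
\begin{align*}
\xi_k&:\ (E_m,F_m,K_m)\mapsto(\sigma_{km}E_m,\;F_m,\;\sigma_{km}K_m),\\
\eta_k&:\ (E_m,F_m,K_m)\mapsto(E_m,\;\sigma_{km}F_m,\;\sigma_{km}K_m).
\end{align*}
These formulas define commuting involutive automorphisms of $P$. So $\hat P$ is a crossed product, free of rank $4^{|I|}$ over $P$. We define $\hat\U$ from $\U$ in the same way. Set
$$X_i=E_i^{\ell_i}\xi_i,\qquad Y_j=F_j^{\ell_j}\eta_j,\qquad Z_k=K_k^{\ell_k}\xi_k\eta_k\quad(k\in I).$$

\begin{lem}\label{central}
The elements $X_i$, $Y_j$ and $Z_k$ are central in $\hat P/t\hat P$. In $\hat P$ we have:
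\begin{enumerate}
\item[(i)] $Z_kuZ_k^{-1}=(1+t)^{\ell_k(\alpha_k,\beta)}u$ for $u$ of degree $\beta$;
\item[(ii)] $[X_i,Y_j]=0$ if $i\neq j$;
\item[(iii)] if $i=j$, then $[X_i,Y_i]\equiv t\kappa_i(Z_i-Z_i^{-1})$ modulo $t^2\hat P$, where $\kappa_i\in\CC^*$ depends only on $\epsilon$ and $d_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $X_i$, $Y_j$, $Z_k$ commute with all the $\xi_m$ and $\eta_m$, because each sign $c_{km}$ that arises does so twice. Conjugation by $\xi_k\eta_k$ multiplies an element of $P$ of degree $\beta$ by $\epsilon^{-\ell_k(\alpha_k,\beta)}$. This gives (i).

The element $X_i$ commutes with $E_i$ and with $F_m$ for $m\neq i$, and it commutes with $K_m$ modulo $t$. It commutes with $F_i$ modulo $t$ by (F2), as $[\ell_i]_{q_i}\in t\A$. It commutes with $E_m$ ($m\neq i$) modulo $t$ by (\ref{key}), as $\ell_i\geq1-a_{im}$. The case of $Y_j$ is symmetric.

We have $[X_i,Y_j]=[E_i^{\ell_i},F_j^{\ell_j}]\,\xi_i\eta_j$, which gives (ii). For (iii), apply (F2) with $a=b=\ell_i$. The terms with $0<r<\ell_i$ are divisible by $t^2$. The term with $r=\ell_i$ is $[\ell_i]_{q_i}!\prod_{s=0}^{\ell_i-1}[K_i;-s]$. The factorial has a simple zero at $\epsilon$, and modulo $t$ the product is a non-zero multiple of
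$$K_i^{-\ell_i}\prod_{s=0}^{\ell_i-1}(K_i^2-\epsilon_i^{2s})=K_i^{\ell_i}-K_i^{-\ell_i}.$$
Finally $Z_i^{-1}=K_i^{-\ell_i}\xi_i\eta_i$.
\end{proof}

\subsection{Chevalley relations for the derivations}

If $a\in\hat P$ is central modulo $t$, then $t^{-1}[a,\cdot\,]$ induces a derivation $D_a$ of $\hat P/t\hat P$ \cite{Ha,DK}. For two such elements $a,b$ and any $c\in\hat P$ we have
\begin{equation}\label{rules}
D_a(b)=-D_b(a),\qquad D_{a+tc}=D_a+\ad c,\qquad[D_a,D_b]=D_{t^{-1}[a,b]} .
\end{equation}
Let $\partial_k$ be the derivation which multiplies elements of degree $\beta$ by $\ell_k(\alpha_k,\beta)$. By Lemma \ref{central}(i), $D_{Z_k^{\pm1}}=\pm Z_k^{\pm1}\partial_k$.

\begin{lem}\label{descent}
The derivations $D_{X_i}$ and $D_{Y_j}$ induce derivations of $\hat\U$. The first does not depend on $j$, and the second does not depend on $i$.
\end{lem}

\begin{proof}
There is nothing to prove for $\U=\U_\epsilon$. Let $\U=\U_\epsilon^S$. By symmetry it suffices to consider $D_{X_i}$. Its values on the generators can be computed in the quotient of $\tilde\U$ by the $S_{ik}^+$ alone (Lemma \ref{flat}), so they do not depend on $j$. It remains to see that it sends each Serre element into the ideal generated by the Serre elements. By (F1) it kills the $S_{km}^-$.

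Let $S=S_{km}^+$. If $k=i$, then $S=0$ in $P$. If $k,m\neq i$, then $S$ is a combination of products of at most $M+2$ factors $E_k$, $E_m$. If $m=i$, put $a=|a_{ki}|$. Then $S=\prod_{s=0}^{a}(\mathsf L'-q_k^{a-2s}\mathsf R')E_i$, where $\mathsf L'$ and $\mathsf R'$ are the multiplications by $E_k$. Moreover $(\mathsf L'-q_k^a\mathsf R')E_i=-q_k^a\ad_i(E_k)$. So $S$ is a combination of products of at most $M+1$ factors $E_k$, $\ad_i(E_k)$.

In both cases each factor is killed by $\ad_i^{M+1}$. As $\ad_i$ is a skew derivation, $S$ is killed by $\ad_i^{M(M+2)+1}$, and hence by $\ad_i^{\ell_i}$. By (\ref{key}), $[X_i,S]\in t\,\hat PS\hat P$.
\end{proof}

Define derivations of $\hat\U$ by
$$\be_i=D_{X_i}-X_i\partial_i,\qquad\bff_i=\frac{Z_iD_{Y_i}}{2\kappa_i\ell_i^2d_i},\qquad\bh_i=\frac{\partial_i}{\ell_i^2d_i}\qquad(i\in I).$$
They are homogeneous of degrees $\ell_i\alpha_i$, $-\ell_i\alpha_i$ and $0$. Set $a_{ij}^*=\ell_ja_{ij}/\ell_i$. This is an integer, since $\epsilon_i^{2\ell_ja_{ij}}=\epsilon_j^{2\ell_ja_{ji}}=1$. So $A^*=(a_{ij}^*)$ is an indecomposable generalized Cartan matrix (compare \cite[\S2.2.4]{L}). It is symmetrized by
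$$b_{ij}=\ell_i^2d_i\,a_{ij}^*=(\ell_i\alpha_i,\ell_j\alpha_j),$$
and hence it is of indefinite type if $A$ is.

\begin{prop}\label{rel}
Modulo inner derivations of $\hat\U$, the $\be_i,\bff_i,\bh_i$ satisfy the Chevalley relations (\ref{chev}) for the matrix $A^*$.
\end{prop}

\begin{proof}
The first three relations follow from the degrees. For the last one we compute in $\hat P/t\hat P$, where $P$ is attached to the pair $(i,j)$. For central elements $z,z'$ and derivations $D,D'$ we have
$$[zD,z'D']=zz'[D,D']+zD(z')D'-z'D'(z)D .$$
We also have $D_{X_i}(Z_j)=-b_{ij}X_iZ_j$ and $[\partial_i,D_{Y_j}]=-b_{ij}D_{Y_j}$. Hence
\begin{align*}
[D_{X_i},Z_jD_{Y_j}]&=Z_j[D_{X_i},D_{Y_j}]-b_{ij}X_iZ_jD_{Y_j},\\
[X_i\partial_i,Z_jD_{Y_j}]&=Z_jD_{X_i}(Y_j)\,\partial_i-b_{ij}X_iZ_jD_{Y_j}.
\end{align*}
Subtracting, we get
$$[\be_i,Z_jD_{Y_j}]=Z_j\big([D_{X_i},D_{Y_j}]-D_{X_i}(Y_j)\,\partial_i\big).$$
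For $i\neq j$ this is zero by Lemma \ref{central}(ii). For $i=j$, Lemma \ref{central}(iii) and (\ref{rules}) give
$$D_{X_i}(Y_i)=\kappa_i(Z_i-Z_i^{-1}),\qquad[D_{X_i},D_{Y_i}]=\kappa_i(Z_i+Z_i^{-1})\partial_i+\ad c$$
for some $c$. Therefore $[\be_i,Z_iD_{Y_i}]=2\kappa_i\partial_i+\ad(Z_ic)$.
\end{proof}

\subsection{Vanishing of traces}

\begin{prop}\label{trace}
Assume that $A$ is of indefinite type. Let $u\in\hat\U$ have degree $\beta$, where $(\alpha_i,\beta)\neq0$ for some $i$. Then $u$ has trace zero on every finite-dimensional $\hat\U$-module.
\end{prop}

\begin{proof}
Fix $N\geq1$. Let $\mathcal O$ be the coordinate ring of the scheme of $N$-dimensional representations of $\hat\U$. It is the commutative algebra generated by symbols $v_{ab}$ ($v\in\hat\U$, $1\leq a,b\leq N$), linear in $v$, with relations $1_{ab}=\delta_{ab}$ and $(vv')_{ab}=\sum_cv_{ac}v'_{cb}$. It is finitely generated and $Q$-graded. A derivation $D$ of $\hat\U$ acts on $\mathcal O$ by $D(v_{ab})=(Dv)_{ab}$, and this action respects commutators.

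Let $\mathcal T\subset\mathcal O$ be the subalgebra generated by the elements $\tr(v)=\sum_av_{aa}$. It is graded and stable under these derivations, and inner derivations act on it by zero. By Proposition \ref{rel}, the restrictions of $\be_i,\bff_i,\bh_i$ to $\mathcal T$ satisfy the Chevalley relations for $A^*$ exactly. Let $L_+$ be the Lie algebra generated by the restrictions of the $\be_i$.

We claim that $L_+$ has polynomial growth. Filter $\mathcal O$ by the degree in a finite set of generators. Each $\be_i$ raises the degree by at most a constant $r_0$, so a bracket of at most $r$ of them raises it by at most $r_0r$. A derivation of $\mathcal O$ is determined by its values on the generators. Hence these brackets span a space whose dimension is bounded by a polynomial in $r$, and the same is true after restriction to $\mathcal T$.

Suppose that no $\be_j$ vanishes on $\mathcal T$. Let $\tilde\n_+\subset\tilde\g(A^*)$ be the free Lie algebra on the $e_i$, and let $\mathfrak r$ be the kernel of the map $\tilde\n_+\to L_+$, $e_i\mapsto\be_i$. As the $\be_i$ have linearly independent degrees, $\mathfrak r$ is graded by the root lattice of $A^*$. It contains no $e_j$, so it lies in heights at least $2$. For $x\in\mathfrak r$, the element $[f_i,x]$ thus belongs to $\tilde\n_+$. It is computed from the Chevalley relations alone, so its image in $L_+$ is $[\bff_i,0]=0$. Therefore $\mathfrak r$ is an ideal of $\tilde\g(A^*)$ which meets $\mathfrak h$ trivially. It follows that $\n_+\subset\g(A^*)$ is a quotient of $L_+$, and so has polynomial growth. This contradicts Proposition \ref{free}, because a free Lie algebra on two generators has exponential growth.

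So some $\be_j$ vanishes on $\mathcal T$. Then so does $\bh_j$, and so does $\be_m$ for every $m$ adjacent to $j$. By connectedness all the $\bh_i$ vanish on $\mathcal T$. In particular $\ell_i(\alpha_i,\beta)\tr(u)=\partial_i\tr(u)=0$ in $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnil}]
The $\hat\U$-module $\hat V=\hat\U\otimes_\U V$ is finite-dimensional and contains $V$ as a $\U$-submodule. By (\ref{ind}), Proposition \ref{trace} applies to every non-empty product of the $E_i$. These products span a non-unital algebra of operators on $\hat V$, all of whose elements have trace zero. In characteristic zero such an algebra consists of nilpotent operators, and so it is nilpotent. The same argument applies to the $F_i$.
\end{proof}

\section{Finite-dimensional representations at roots of unity}

We come to the main result of the paper.

\begin{thm}\label{thmq}
Assume that $A$ is of indefinite type and that $\ell_i>M$ for all $i$. On every finite-dimensional $\U_\epsilon$-module we have
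$$E_i=F_i=0,\qquad K_i^2=1\qquad(i\in I).$$
So these modules are the direct sums of the $2^{|I|}$ one-dimensional modules given by $K_i\mapsto\pm1$. If $\ell_i\geq(M+1)^2$ for all $i$, the same holds for $\U_\epsilon^S$.
\end{thm}

\subsection{The algebra $\U_\epsilon$}

\begin{proof}[Proof of Theorem \ref{thmq} for $\U_\epsilon$]
Let $V$ be finite-dimensional and let $N$ be given by Theorem \ref{thmnil}. By the triangular decomposition, every element of degree $\beta$ with $|\hgt\beta|\geq N$ acts by zero on $V$.

Let $\beta=w\alpha_i$ be a real root, and let $T$ be a product of Lusztig's automorphisms which lifts $w$. By (F3), $T(E_i)$ has degree $\beta$ and
$$[T(E_i),T(F_i)]=\frac{K_\beta-K_\beta^{-1}}{\epsilon_i-\epsilon_i^{-1}} .$$
So $K_\beta^2=1$ on $V$ as soon as $|\hgt\beta|\geq N$.

Fix $j\in I$ and choose $i$ adjacent to $j$. Let $n$ be the order of $\epsilon$. The subgroup of $W$ acting trivially on $Q/nQ$ has finite index. By Lemma \ref{orbit}, the orbit of $\alpha_i$ under this subgroup is infinite. So there is a real root $\beta\equiv\alpha_i$ modulo $nQ$ with $|\hgt\beta|\geq N$. On $V$ we get
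$$E_j=K_\beta^2E_jK_\beta^{-2}=\epsilon^{2(\alpha_i,\alpha_j)}E_j=\epsilon_j^{2a_{ji}}E_j .$$
As $0<|a_{ji}|<\ell_j$, this forces $E_j=0$. In the same way $F_j=0$, and then $K_j^2=1$.
\end{proof}

\subsection{The algebra $\U_\epsilon^S$}

We reduce this case to the previous one with two lemmas. The first needs only $\ell_i\geq2$.

\begin{lem}\label{factor}
Let $V$ be a simple finite-dimensional $\tilde\U/t\tilde\U$-module on which all long enough products of the $E_i$, and all long enough products of the $F_i$, act by zero. Then the action factors through $\U_\epsilon$.
\end{lem}

\begin{proof}
Let $J^\pm$ be the kernel of $\tilde\U^\pm\to\U_\A$. The graded pieces of $\tilde\U^\pm/J^\pm$ are finitely generated and torsion-free, hence free over $\A$. By (F1), the kernel of $\tilde\U\to\U_\A$ is therefore $J^-\tilde\U^0\tilde\U^++\tilde\U^-\tilde\U^0J^+$. As $[E_i,\tilde\U^-]\subset\tilde\U^-\tilde\U^0$, it follows that $[E_i,J^-]\subset J^-\tilde\U^0$.

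The common kernel of the $E_i$ on $V$ is non-zero and stable under the $K_i$. Let $v$ be a common eigenvector of the $K_i$ in it, so that $V=\tilde\U^-v$. Then $J^-v$ is a submodule of $V$. It is contained in $\sum_iF_iV$, which is a proper subspace by nilpotency. Hence $J^-v=0$ and $J^-V=J^-\tilde\U^-v=0$. By symmetry $J^+V=0$.
\end{proof}

\begin{lem}\label{unip}
Assume that $\ell_i>M$ for all $i$. In a quotient of $\U_\epsilon^S$ in which all the $K_i^2-1$ are nilpotent, we have $E_j=F_j=0$ and $K_j^2=1$ for all $j$.
\end{lem}

\begin{proof}
Let $i$ be adjacent to $j$. Conjugation by $K_i^2$ is a unipotent operator on the quotient. It multiplies $E_j$ by $\epsilon_j^{2a_{ji}}\neq1$, and $F_j$ by the inverse of this number. So $E_j=F_j=0$, and $K_j^2=1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmq} for $\U_\epsilon^S$]
Let $V$ be finite-dimensional. By Theorem \ref{thmnil} and Lemma \ref{factor}, its composition factors are $\U_\epsilon$-modules. So $K_i^2=1$ on each of them, and $K_i^2-1$ is nilpotent on $V$. We conclude by Lemma \ref{unip}.
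\end{proof}

\begin{rem}
The inequalities $\ell_i>M$ and $p>M$ cannot be replaced by $\ell_i\geq M$ and $p\geq M$. Take $I=\{1,2\}$ and $a_{12}=a_{21}=-p$, where $p$ is an odd prime, so that $A$ is of indefinite type and $M=p$. If $\epsilon$ has order $p$, the tensor product of two copies of the two-dimensional $\U_\epsilon(sl_2)$-module is a simple $\tilde\U/t\tilde\U$-module. It is a $\U_\epsilon$-module by Lemma \ref{factor}. In characteristic $p$, the components of $\g_k$ of degree $a\alpha_1+b\alpha_2$ with $ab\neq0$ span an ideal, and the quotient is $sl_2\times sl_2$.
\end{rem}

\section{Applications and further developments}

Theorem \ref{thmq} gives a characterization of the finite and affine types.

\begin{cor}
Assume that $\ell_i>M$ for all $i$. Then $\U_\epsilon$ has a finite-dimensional module on which some $E_i$ is non-zero if and only if $A$ is of finite or affine type.
\end{cor}

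\begin{proof}
In finite and affine type, $\U_q$ has finite-dimensional fundamental modules with global bases \cite{L,Kas}. Such a basis spans an $\A$-lattice stable under $\U_\A$, and some $K_i$ has the eigenvalue $q_i$ on it. After specialization we have $K_i^2\neq1$, so $E_i\neq0$. The converse is Theorem \ref{thmq}.
\end{proof}

In finite type, $\U_\epsilon$ is a finite module over its centre \cite{DK}, so it satisfies a polynomial identity. In indefinite type the situation is the opposite.

\begin{cor}
Under the hypotheses of Theorem \ref{thmq}, every quotient of $\U_\epsilon$ (respectively $\U_\epsilon^S$) which satisfies a polynomial identity is a quotient of the group algebra of $(\ZZ/2\ZZ)^I$.
\end{cor}

\begin{proof}
A finitely generated $\CC$-algebra satisfying a polynomial identity has a nil Jacobson radical, and its simple modules are finite-dimensional \cite[13.10.3]{MR}. By Theorem \ref{thmq} the $K_i^2-1$ lie in this radical. So Lemma \ref{unip} applies.
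\end{proof}

Let $\U_\epsilon(\hat\g)$ be the quantum affinization attached to $A$. It is defined by the Drinfeld generators and relations of \cite[\S2.2]{H}, with $q$ replaced by $\epsilon$ and without divided powers or derivation elements. We only use two of its properties. The elements $x_{i,0}^+$, $x_{i,0}^-$, $k_i$ satisfy the relations of $\U_\epsilon^S$, and
$$k_ix_{j,r}^\pm k_i^{-1}=\epsilon^{\pm(\alpha_i,\alpha_j)}x_{j,r}^\pm\qquad(i,j\in I,\ r\in\ZZ).$$

\begin{cor}\label{coraff}
Assume that $A$ is of indefinite type and that $\ell_i\geq(M+1)^2$ for all $i$. Then all the $x_{j,r}^\pm$ act by zero on every finite-dimensional $\U_\epsilon(\hat\g)$-module.
\end{cor}

\begin{proof}
By Theorem \ref{thmq}, all the $k_i^2$ act as the identity. For $i$ adjacent to $j$ we get $x_{j,r}^\pm=\epsilon_j^{\pm2a_{ji}}x_{j,r}^\pm$ on the module, and $\epsilon_j^{2a_{ji}}\neq1$.
\end{proof}

\noindent So in this range of orders, the quantum toroidal algebras are the last quantum affinizations for which constructions such as the one in \cite{H} can produce non-trivial finite-dimensional modules.

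Some cases are not covered by our arguments. For the algebras $\g_k^S$ and $\U_\epsilon^S$ we have not treated the range between $M$ and $(M+1)^2$, where the proofs of Lemmas \ref{wsym} and \ref{descent} do not apply. Lemma \ref{norm} and Proposition \ref{geom} use the invariant form, so Theorem \ref{thmp} is proved only for symmetrizable matrices. Finally, it would be interesting to have Theorem \ref{thmq} over a field of positive characteristic $p$. There the derivations $\partial_i$ only detect degrees modulo $p$, and one would have to bring in higher divided powers.

\end{document}
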